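\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\h{\hspace*{5mm}}
\newcommand{\lnum}[1]{\makebox[12pt][r]{#1}\h}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Scheduling with Rejection on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that the optimal competitive ratio for online scheduling with rejection on $m$ related machines is $(1+o(1))\ln\ln m/\ln\ln\ln m$. In this problem every arriving job is either scheduled or rejected at a penalty, and the cost is the makespan plus the penalties paid. The upper bound is attained by a deterministic algorithm without preemption, and the lower bound holds for randomized algorithms with preemption. Thus no constant ratio exists, in contrast both to identical machines with rejection and to related machines without it.
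\end{abstract}

\begin{center}{\small{\bf Keywords:} online algorithm, competitive analysis, scheduling with rejection, related machines}\end{center}

\subsection*{1 Introduction}
\textbf{Scheduling with Rejection.} Let $m$ \emph{related machines} with speeds $s_1\ge\dots\ge s_m>0$ be given. Every job $j$ has a \emph{size} $p_j>0$ and a \emph{penalty} $w_j>0$, and it takes time $p_j/s_i$ on machine $i$. A solution rejects some jobs and assigns each of the others to a machine. Its \emph{cost} is the makespan of the accepted jobs plus the total penalty of the rejected ones. In the \emph{preemptive} version a job may be divided among several machines, but it must never run on two of them at the same time.

This objective was introduced for identical machines by Bartal, Leonardi, Marchetti-Spaccamela, Sgall and Stougie \cite{BLMSS}. For offline results on related and unrelated machines see \cite{HSW}.

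\noindent\textbf{Online Algorithms.} An \emph{online algorithm} knows the speeds and receives the jobs one by one. It has to reject or schedule each job irrevocably before it sees the next. It has \emph{competitive ratio} $\rho$ if on every input its cost is at most $\rho$ times the optimal cost. For a randomized algorithm we take the expected cost on a fixed input.

On identical machines the best deterministic ratio that holds for all $m$ is $(3+\sqrt5)/2\approx2.618$ \cite{BLMSS}. Seiden \cite{Seiden} gave a smaller constant for the preemptive version.

\noindent\textbf{Related Machines.} If all jobs must be accepted, related machines also admit a constant ratio. Aspnes et al.\ \cite{AAFPW} obtained 8. Berman, Charikar and Karpinski \cite{BCK} improved this to about 5.828, and to about 4.311 with randomization. Recently Chen and Xiao \cite{CX} reached about 4.857 deterministically and proved a randomized lower bound of $e$. Constant ratios extend to the $\ell_q$ norms of the loads \cite{IKPS}, but not to all symmetric norms \cite{CIS}.

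\noindent\textbf{Rejection on Related Machines.} The combination of penalties and speeds has been studied for very few machines. He and Min \cite{HM} treat two machines and a special case of three. D\'osa and He \cite{DH} improve the bounds for two machines and solve the preemptive case. Epstein and Zebedat-Haider \cite{EZ14} consider unit jobs on two machines.

For general $m$ one may regard rejection as an extra machine on which job $j$ takes time $w_j$. The algorithm of \cite{AAFPW} for unrelated machines then has ratio ${\cal O}(\log m)$. The usual partition of related machines into ${\cal O}(\log m)$ groups, see \cite{IKPS,CIS}, points to ${\cal O}(\log\log m)$, although we know of no published bound of this kind. To our knowledge all previous lower bounds are constants, and it was open whether a constant ratio can be achieved.

\noindent\textbf{Our Contribution.} We answer this question in the negative and determine the optimal ratio, including its leading constant, to be
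$$(1+o(1))\,\frac{\ln\ln m}{\ln\ln\ln m}\qquad(m\to\infty).$$
Here the worst case is taken over all speeds. The answer is the same for deterministic and randomized algorithms, with or without preemption. Section 2 describes the algorithm, Section 3 analyzes it, and Section 4 proves the matching lower bound. In Section 5 we show that the ratio becomes constant if accepted jobs may be rejected later. Section 6 contains closing remarks.

\subsection*{2 The Algorithm}
The algorithm has two parameters, $0<\varepsilon\le\frac12$ and $k\ge5$. It never preempts a job. We compare it with the optimal \emph{preemptive} cost, denoted by $\OPT$, so the ratio we prove holds for both versions of the problem.

Put $S_i:=s_1+\dots+s_i$ and $S_0:=0$. For $T>0$ we call machine $i$ \emph{eligible} for job $j$ if $\varepsilon p_j\le Ts_i$. The eligible machines are $1,\dots,e_T(j)$ for some $e_T(j)\ge0$. A set $J$ of jobs is \emph{$T$-feasible} if there are numbers $z_j\in[0,1]$, to be read as rejected fractions, such that
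\begin{equation}\label{feas}
\sum_{j\in J}z_jw_j\le T\qquad\mbox{and}\qquad\sum_{j\in J:\ e_T(j)\le i}(1-z_j)p_j\le TS_i\quad\mbox{for }0\le i\le m.
\end{equation}
This property is preserved if jobs are removed or $T$ is increased.

The whole input is $T$-feasible for $T=\OPT/(1-\varepsilon)$. To see this, let $z$ indicate the jobs rejected by an optimal solution. Its makespan is at most $T$, so at most $\varepsilon p_j$ of an accepted job $j$ is processed on machines that are not eligible. Hence machines $1,\dots,i$ process at least a $(1-\varepsilon)$-fraction of every accepted job with $e_T(j)\le i$. They process at most $\OPT\cdot S_i$ in total, which gives (\ref{feas}).

The \emph{estimate} of job $j$ is the least integer power $T$ of $1+\varepsilon$ for which the first $j$ jobs are $T$-feasible. A least one exists: $e_T(j)=0$ forces $z_j=1$, so the first job is not $T$-feasible for $T<\min\{\varepsilon p_1/s_1,w_1\}$. A \emph{phase} is a maximal run of jobs with the same estimate. The estimates $T_1<\dots<T_q$ of the phases satisfy
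\begin{equation}\label{est}
T_q\le\frac{1+\varepsilon}{1-\varepsilon}\,\OPT\qquad\mbox{and}\qquad\sum_{t=1}^qT_t\le\frac{2T_q}{\varepsilon}.
\end{equation}

We identify machine $i$ with the interval $(S_{i-1},S_i]$ and cover these intervals by geometrically growing blocks. Let $Y_0:=0$ and $Y_g:=(1+\varepsilon)^{g-1}s_1$ for $g\ge1$, and let $G$ be the least index with $Y_G\ge S_m$. Since $S_m\le ms_1$ we have $G\le2+\frac2\varepsilon\ln m$. For $1\le g\le G$, \emph{block} $g$ is the interval $(Y_{g-1},Y_g]$, and $M_g$ is its length. Thus $M_2=\varepsilon M_1$, and $M_{g+1}=(1+\varepsilon)M_g$ for $g\ge2$.

Consider a phase with estimate $T$. The \emph{home block} $h(j)$ of a job with $e_T(j)\ge1$ is the least $g$ with $Y_g\ge S_{e_T(j)}$. We write $g^-:=\max\{g-1,1\}$. If $g\le h(j)$, then block $g^-$ is contained in $(0,S_{e_T(j)}]$, so every machine meeting it is eligible for $j$. Let $z$ satisfy (\ref{feas}) for the jobs of the phase. Taking the largest $i$ with $S_i\le Y_g$, we obtain
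\begin{equation}\label{blocks}
\sum_{j:\ h(j)\le g}(1-z_j)p_j\le TY_g\qquad\mbox{for }0\le g\le G,
\end{equation}
where the sum runs over jobs of the phase that have a home block.

\begin{figure}[t]
\fbox{\parbox{0.96\textwidth}{\small
{\bfseries Sieve$(\varepsilon,k)$}\\[2mm]
\lnum{1}$f_g:=b_g$ for all blocks $g$; \ $F_i:=W_i:=0$ for all machines $i$\\
\lnum{2}{\bfseries for} each phase, $T$ being its estimate\\
\lnum{3}\h replace the content of each block $g$ by a dummy piece\\
\lnum{}\h\h of size $TM_g$ and level $f_g$, and set $D_g:=0$\\
\lnum{4}\h {\bfseries for} each job $j$ of the phase\\
\lnum{5}\h\h {\bfseries if} $e_T(j)=0$ {\bfseries then} reject $j$ and go on to the next job\\[2mm]
\lnum{6}\h\h $C:=$ one piece of size $p_j$ and level $\ell_j:=\lfloor\log_k(w_j/p_j)\rfloor$\\
\lnum{7}\h\h {\bfseries for} $g:=h(j)$ {\bfseries down to} $1$\\
\lnum{8}\h\h\h add $C$ to block $g$, keep there a total size of $TM_g$\\
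\lnum{}\h\h\h\h with the highest levels, and let $C$ be the rest\\
\lnum{9}\h\h discard $C$; \ $r_j:=$ size of the part of $C$ that stems from $j$\\
\lnum{10}\h\h for each $g$, $x_{jg}:=$ size of the part of $C$ that was in block $g$\\
\lnum{}\h\h\h when $j$ arrived; add the weight of this part to $D_g$\\[2mm]
\lnum{11}\h\h {\bfseries if} $r_j>\varepsilon p_j$ {\bfseries then} reject $j$ and go on to the next job\\
\lnum{12}\h\h for each $g$, spread $x_{jg}\,p_j/(p_j-r_j)$ uniformly over block $g^-$;\\
\lnum{}\h\h\h add to each $F_i$ the amount that falls into $(S_{i-1},S_i]$\\
\lnum{13}\h\h take the largest $i$ with $\sum_{a\ge i}W_a<\sum_{a\ge i}F_a$;\\
\lnum{}\h\h\h assign $j$ to machine $i$ and add $p_j$ to $W_i$\\[2mm]
\lnum{14}\h $f_g:=\max\{b_g,\ f_g-1,\ \lfloor\log_k(D_g/(TM_g))\rfloor-1\}$ for all $g$
}}
\caption{\label{alg}The algorithm Sieve}
\end{figure}

\medskip
The algorithm is shown in Figure \ref{alg}. Next to the real schedule it maintains a virtual one, in which block $g$ holds \emph{pieces} of total size exactly $TM_g$. A piece has a size $x$ and an integer \emph{level} $\ell$, and its \emph{weight} is $xk^\ell$. Pieces may be cut. Job $j$ enters as a piece whose weight lies in $(w_j/k,w_j]$.

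In lines 6--8 the new piece is offered to its home block. Whatever this block does not keep, including the pieces just displaced from it, is offered to the next faster block, and so on. The pieces held by a block when $j$ arrives are its \emph{residents}. \emph{Among pieces of equal level, residents are kept first}; other ties are broken arbitrarily. The set $C$ always has size $p_j$, so
$$r_j+\sum_{g\le h(j)}x_{jg}=p_j.$$
The job is accepted if little of its own piece is discarded. Its size is then charged to the blocks that the discarded pieces came from. Line 12 moves this charge one block towards the fast machines and records it in the fractional works $F_i$. Line 13 rounds to a real assignment with works $W_i$. The virtual schedule is not changed back when a job is rejected.

The level $f_g$ of the dummy piece is the \emph{floor} of block $g$. It is never below
$$b_g:=\Big\lfloor\log_k\frac1{GM_g}\Big\rfloor.$$
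Line 14 is executed when the first job of the next phase arrives, and its last term is omitted if $D_g=0$. This line is what gives the leading constant 1. In one phase a block may be refilled on about $\log_kG$ levels. The floor records how far it has climbed, so that later phases cannot repeat the same climb.

We first check that the accepted jobs are properly scheduled.

\begin{lemma}\label{round}
The index in line 13 always exists. At the end $W_i\le F_i+s_iT_q/\varepsilon$ holds for every machine $i$.
\end{lemma}
\begin{proof}
We show that between arrivals $\sum_{a\ge i}W_a\ge\sum_{a\ge i}F_a$ for all $i$, with equality for $i=1$. Line 12 adds exactly $p_j$ in total, and only on machines eligible for $j$. Afterwards the inequality fails for $i=1$ and still holds for all $i>e_T(j)$. So line 13 finds an index $i$, and machine $i$ is eligible. Adding $p_j$ to $W_i$ restores the inequalities for all indices up to $i$, and the others were not violated.

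By the maximality of $i$ we have $W_i<F_i$ just before the assignment. Eligibility gives $p_j\le s_iT_q/\varepsilon$. Since $F_i$ never decreases, the claimed bound follows.
\end{proof}

Several ingredients have precedents. Without the variables $z_j$, the constraints (\ref{feas}) are a variant of those in \cite{BCK}, and trying slow machines first goes back to \cite{AAFPW}. Online rounding at the price of one job per machine is due to Bar-Noy, Freund and Naor \cite{BFN} for hierarchical servers, and the suffix sums of Lemma \ref{round} are also compared in \cite{CX}. Exchanges governed by a factor $k$, in which displaced items may be reinserted, are used by Zelke \cite{Zelke} for streaming matchings. In our setting the exchanges are only virtual. A displaced job stays on its real machine, and the analysis has to bound the load that accumulates in this way.

\subsection*{3 Competitive Ratio}
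For given floors let $\Phi:=\sum_gM_gk^{f_g}$. The dummy pieces of a phase with estimate $T$ have total weight $\Phi T$. Note that within a phase the lowest level present in a block never decreases.

\begin{lemma}\label{discard}
The pieces discarded in a phase with estimate $T$ have total weight at most $(1+\Phi)T$.
\end{lemma}
\begin{proof}
Let $z$ satisfy (\ref{feas}) for the jobs of the phase. Fix an integer $\ell$. Call a piece \emph{high} if its level is at least $\ell$, and call a block \emph{saturated} if it holds only high pieces. A saturated block stays saturated. Moreover, if $C$ contains a high piece after line 8 has been executed for block $g$, then block $g$ is saturated.

Let $g^*\in\{0,\dots,G\}$ be maximal such that blocks $1,\dots,g^*$ are saturated at the end of the phase. Block $g^*+1$, if it exists, was never saturated and so never passed on a high piece. Hence every high piece that is discarded, or that ends in one of the first $g^*$ blocks, stems from a dummy or from a job with $h(j)\le g^*$.

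Let $\Delta(\ell)$ be the total size of the discarded high pieces, and let $U(\ell)$ be the initial total size of the high dummies. With (\ref{blocks}) we get
$$\Delta(\ell)+TY_{g^*}\ \le\ U(\ell)+\sum_{j:\ \ell_j\ge\ell,\ h(j)\le g^*}p_j\ \le\ U(\ell)+TY_{g^*}+\sum_{j:\ \ell_j\ge\ell}z_jp_j.$$
Cancel $TY_{g^*}$, multiply by $k^\ell-k^{\ell-1}$, and sum over all integers $\ell$. Because $\sum_{\ell\le n}(k^\ell-k^{\ell-1})=k^n$, this turns sizes into weights. The discarded weight is therefore at most
$$\Phi T+\sum_jz_jp_jk^{\ell_j}\ \le\ \Phi T+\sum_jz_jw_j\ \le\ (1+\Phi)T.$$
\end{proof}

The aim of this section is the following bound. Its proof needs two more lemmas.

\begin{theorem}\label{upper}
The cost of Sieve$(\varepsilon,k)$ is at most
$$\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^2\left(\log_k(2G)+\frac{9k}{\varepsilon^2}\right)\OPT.$$
\end{theorem}

Write $f_g^t$ for the floor of block $g$ in phase $t$. For the analysis we execute line 14 after the last phase as well, which defines $f_g^{q+1}$.

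\begin{lemma}\label{floors}
For $1\le t\le q+1$ the floors $f^t_g$ satisfy $\Phi\le2$ and $0\le f_g^t-b_g\le\log_k(2kG)$. The weight discarded in phase $t\le q$ is at most $3T_t$.
\end{lemma}
\begin{proof}
By the choice of $b_g$ we have $\frac1{kG}<M_gk^{b_g}\le\frac1G$. So $\Phi\le1$ in the first phase. Suppose $\Phi\le2$ in a phase with estimate $T$. By Lemma \ref{discard} the discarded weight, and in particular $\sum_gD_g$, is at most $3T$. If $f'_g$ is the floor computed in line 14, then
$$M_gk^{f'_g}\le M_gk^{b_g}+\frac{M_gk^{f_g}}{k}+\frac{D_g}{kT}.$$
Summing over $g$ shows that the next value of $\Phi$ is at most $1+\frac2k+\frac3k\le2$.

Finally, $M_gk^{f_g^t}\le2$ and $M_gk^{b_g}>\frac1{kG}$ give the upper bound on $f_g^t-b_g$. The lower bound is built into lines 1 and 14.
\end{proof}

Let $X_g:=\sum_jx_{jg}$, where the sum is over the jobs of all phases.

\begin{lemma}\label{volume}
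Every block $g$ satisfies $X_g\le\left(\log_k(2kG)+\frac6\varepsilon\right)T_qM_g$.
\end{lemma}
\begin{proof}
Consider phase $t$ and a level $\ell$. We claim that the residents of level $\ell$ that leave block $g$ during the phase have total size at most $T_tM_g$. Look at the first arrival at which such a resident leaves. Since residents win ties, no incoming piece of level $\ell$ is kept at this arrival. Afterwards all pieces in the block have level at least $\ell$, so no incoming piece of level $\ell$ is kept later in the phase either. Thus all the residents in question were in the block together just before that arrival, and the claim follows.

The pieces counted by the numbers $x_{jg}$ of phase $t$ are residents that left block $g$. Their levels are at least $f_g^t$, and their total weight is the final value of $D_g$ in this phase. We split them into two groups.
\begin{itemize}
\item[a)] The levels from $f_g^t$ to $f_g^{t+1}+1$. As $f_g^{t+1}\ge f_g^t-1$, there are exactly $f_g^{t+1}-f_g^t+2$ such levels. By the claim each contributes size at most $T_tM_g$.
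\item[b)] The levels from $f_g^{t+1}+2$ on. Line 14 ensures $D_g<T_tM_gk^{f_g^{t+1}+2}$, so these levels together contribute size less than $T_tM_g$.
\end{itemize}
With $u_t:=f_g^t-b_g$ we obtain
$$\frac{X_g}{M_g}\le\sum_{t=1}^qT_t(u_{t+1}-u_t+3)=T_qu_{q+1}-T_1u_1-\sum_{t=2}^q(T_t-T_{t-1})u_t+3\sum_{t=1}^qT_t.$$
By Lemma \ref{floors} the subtracted terms are nonnegative and $u_{q+1}\le\log_k(2kG)$. By (\ref{est}) the last term is at most $6T_q/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\gamma:=\frac{1+\varepsilon}{1-\varepsilon}$. An accepted job has $p_j/(p_j-r_j)\le1/(1-\varepsilon)$. So over the whole run line 12 spreads at most $(X_1+X_2)/(1-\varepsilon)$ on block 1, and at most $X_{g+1}/(1-\varepsilon)$ on a block $g\ge2$, where $X_{G+1}:=0$. Recall that $M_1+M_2=(1+\varepsilon)M_1$ and that $M_{g+1}=(1+\varepsilon)M_g$ for $g\ge2$. By Lemma \ref{volume} the amount per unit length is everywhere at most $\gamma(\log_k(2kG)+6/\varepsilon)T_q$. This also bounds $F_i/s_i$. By Lemma \ref{round} the makespan is at most
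$$\gamma\left(\log_k(2G)+1+\frac7\varepsilon\right)T_q.$$

Now consider the penalties of phase $t$. A job rejected in line 5 has $z_j=1$ in (\ref{feas}), so these jobs cost at most $T_t$ together. A job rejected in line 11 has
$$w_j<k\,p_jk^{\ell_j}<\frac k\varepsilon\,r_jk^{\ell_j},$$
and $r_jk^{\ell_j}$ is weight discarded at its arrival. By Lemma \ref{floors} the phase pays at most $T_t+3kT_t/\varepsilon\le4kT_t/\varepsilon$. By (\ref{est}) all phases together pay at most $8kT_q/\varepsilon^2$.

Adding both parts and using $1+7/\varepsilon\le k/\varepsilon^2$ and $T_q\le\gamma\,\OPT$ proves the theorem.
\end{proof}

It remains to choose the parameters. Let $\lambda:=\ln\ln m$. For large $m$ take $\varepsilon:=1/\lceil\ln\lambda\rceil$ and $k:=\lceil\lambda/\ln^4\lambda\rceil$. Then $\ln(2G)\le\lambda+{\cal O}(\ln\ln\lambda)$, $\ln k\ge\ln\lambda-4\ln\ln\lambda$, and $k/\varepsilon^2={\cal O}(\lambda/\ln^2\lambda)$. The competitive ratio is thus at most
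$$(1+o(1))\frac{\lambda}{\ln\lambda}=(1+o(1))\frac{\ln\ln m}{\ln\ln\ln m}.$$
The algorithm runs in polynomial time. For fixed $T$ the system (\ref{feas}) is a linear program, so an estimate can be found by binary search over the exponent. Each arrival then visits at most $G$ blocks and needs to cut at most one piece in each.

\subsection*{4 Lower Bound}
The lower bound uses only that the decision to accept or reject is made online.

\begin{theorem}\label{lower}
There are speeds for $m$ machines on which every randomized online algorithm has competitive ratio at least $(1-o(1))\ln\ln m/\ln\ln\ln m$. This holds even if the algorithm may schedule its accepted jobs preemptively after the input has ended, while the optimum may not preempt.
\end{theorem}

Let $N$ be a large integer and put
$$d:=\lceil\ln N\rceil,\qquad k:=4d^2N,\qquad L:=k^N,\qquad R:=2N^2,\qquad H:=\Big(1-\frac2d\Big)N.$$
We assume $3\le d\le N$. For $c=1,\dots,L$, \emph{class} $c$ consists of $R^{2c}$ machines of speed $R^{-c}$. These are at most $R^{2L+1}$ machines. Any number of further machines of speed $R^{-L-1}$ may be added.

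A \emph{batch} of class $c$ consists of $R^{2c}$ jobs of size $R^{-c}$ with equal penalties, so its total size is $R^c$. The $i$th batch of a class has total penalty $\frac{4d}{L}k^{i-1}$. Let $K_1,\dots,K_L\in\{1,\dots,N\}$ be independent random variables with
$$\Pr[K_c\ge i]=k^{-(i-1)}\qquad\mbox{for }1\le i\le N.$$
For $c=1,\dots,L$ in turn, the input presents the batches $1,\dots,K_c$ of class $c$ in this order.

\begin{lemma}\label{opt}
The expected optimal cost without preemption is at most $1+1/d$.
\end{lemma}
\begin{proof}
Accept only the last batch of every class and put one of its jobs on each machine of that class. The makespan is 1. Batch $i$ of class $c$ is presented and rejected exactly if $K_c\ge i+1$. The expected penalty is
$$L\sum_{i=1}^{N-1}k^{-i}\cdot\frac{4d}{L}k^{i-1}\le\frac{4dN}{k}=\frac1d.$$
\end{proof}

\begin{lemma}\label{capacity}
In a preemptive schedule of makespan at most $H$, the jobs of class $c$ have total size at most $(N-N/d)R^c$.
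\end{lemma}
\begin{proof}
The machines of classes $1,\dots,c$ have total speed at most $(1+2/R)R^c$. All other machines have speed at most $R^{-c-1}$. Since a job runs on one machine at a time, they process at most $HR^{-c-1}$ of any one job. There are at most $NR^{2c}$ jobs of class $c$. So their total size is at most
$$H\Big(1+\frac2R\Big)R^c+NHR^{c-1}\le\Big(H+\frac{2N+N^2}{R}\Big)R^c\le(H+1)R^c.$$
Finally $H+1\le N-N/d$ because $d\le N$.
\end{proof}

An algorithm must therefore reject many batches of a class, or run a small risk of exceeding makespan $H$. With $L$ classes, either behavior is expensive.

\begin{lemma}\label{prob}
A deterministic online algorithm has cost at most $H$ with probability at most $e^{-N}$.
\end{lemma}
\begin{proof}
Let $P_c$ be the penalty paid for jobs of class $c$. Put $Z_c:=e^{-P_c}$ if the accepted jobs of class $c$ have total size at most $(N-N/d)R^c$, and $Z_c:=0$ otherwise. Note that $Z_c$ is determined by $K_1,\dots,K_c$.

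Condition on $K_1,\dots,K_{c-1}$. Since the algorithm is deterministic and online, this fixes for each $i\le N$ the fraction $\rho_i$ of batch $i$ of class $c$ that is rejected if this batch is presented. There are two cases, in which all expectations are conditional.

\medskip
\noindent{\it The case $\sum_i\rho_i<N/d$.} Here $K_c=N$ implies $Z_c=0$. Hence
$$\mathbb E[Z_c]\le1-k^{-(N-1)}=1-\frac kL\le1-\frac{2N}L.$$

\noindent{\it The case $\sum_i\rho_i\ge N/d$.} Here
$$\mathbb E[P_c]=\sum_{i=1}^Nk^{-(i-1)}\rho_i\,\frac{4d}Lk^{i-1}\ge\frac{4N}L.$$
We always have $P_c\le\frac{4d}L\cdot2k^{N-1}=8d/k\le1$. Since $e^{-x}\le1-x/2$ on $[0,1]$, it follows again that $\mathbb E[Z_c]\le1-2N/L$.

\medskip
Applying this for $c=L,\dots,1$ gives $\mathbb E[Z_1\cdots Z_L]\le(1-2N/L)^L\le e^{-2N}$. If the cost is at most $H$, then no $Z_c$ vanishes by Lemma \ref{capacity}, and so $Z_1\cdots Z_L\ge e^{-H}\ge e^{-N}$. Markov's inequality completes the proof.
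\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{prob} every deterministic algorithm has expected cost at least $(1-e^{-N})H$ on our random input. Averaging over its random choices, the same holds for a randomized algorithm. By Lemma \ref{opt} its competitive ratio is at least
$$\frac{(1-e^{-N})(1-2/d)}{1+1/d}\,N=(1-o(1))N.$$
Given $m$, take the largest $N$ with $R^{2L+1}\le m$ and add slow machines until there are $m$. We have $\ln\ln R^{2L+1}=(1+o(1))N\ln N$, and the same estimate holds for the parameters belonging to $N+1$. Thus $\ln\ln m=(1+o(1))N\ln N$, which means $N=(1+o(1))\ln\ln m/\ln\ln\ln m$.
\end{proof}

\subsection*{5 Withdrawing Jobs}
By Theorem \ref{lower}, moving accepted jobs between machines does not improve the asymptotic ratio. It is different if an accepted job may be \emph{withdrawn}, that is, removed from its machine for good at the price of its penalty. Epstein and Zebedat-Haider \cite{EZ11} study a bounded number of withdrawals. We allow any number.

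\begin{theorem}
With withdrawals there is a deterministic online algorithm whose competitive ratio is bounded by a constant independent of $m$.
\end{theorem}
\begin{proof}
Use the phases and blocks of Section 2 with $\varepsilon=\frac12$. Let \emph{pool} $g$ consist of the machines that meet block $g^-$. They are eligible for all jobs with home block $g$, and their total speed is at least $M_{g^-}\ge\frac29Y_g$. Machine 1 lies in at most two pools. A machine $i\ge2$ has $S_i\le2S_{i-1}$, so it meets at most three blocks and lies in at most three pools.

In a phase with estimate $T$, reject the jobs with $e_T(j)=0$. Rank the others by $w_j/p_j$, breaking ties by arrival. Let $Q_g$ be the set of currently scheduled jobs of this phase with home block $g$. A new job with home block $g$ goes to the machine of pool $g$ that spends the least time on $Q_g$. Then we repeatedly withdraw the lowest ranked job of $Q_g$ as long as the other jobs of $Q_g$ have total size at least $TY_g$.

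Every job in $Q_g$ has size at most $2Ts_1\le2TY_g$. So between arrivals $Q_g$ has size at most $3TY_g$. The chosen machine therefore spends at most $13.5\,T$ on $Q_g$ before the assignment and at most $15.5\,T$ after it. The phase adds at most $46.5\,T$ to the makespan.

For the penalties let $z$ satisfy (\ref{feas}). Suppose the set $B$ of jobs withdrawn from $Q_g$ is not empty. Let $A$ be the set of jobs of the phase with home block $g$ that rank above all of $B$. By the withdrawal rule $A$ has size at least $TY_g$. So (\ref{blocks}) gives $\sum_B(1-z_j)p_j\le\sum_Az_jp_j$. By the ranking, the same inequality holds with $w_j$ in place of $p_j$, that is, $\sum_Bw_j\le\sum_{A\cup B}z_jw_j$. Summing over $g$ and adding the jobs with $e_T(j)=0$, which have $z_j=1$, bounds the penalty of the phase by $T$. By (\ref{est}) the total cost is at most $48\sum_tT_t\le576\,\OPT$.
\end{proof}

\subsection*{6 Conclusion}
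Online scheduling with rejection on $m$ related machines has optimal competitive ratio $(1+o(1))\ln\ln m/\ln\ln\ln m$. Neither randomization nor preemption changes the leading term. The growth is caused by having to commit to accepted jobs, since withdrawals bring the ratio down to a constant.

Our result is asymptotic. We have not optimized the lower order terms, and they dominate for any practical number of machines. The exact ratios for small $m$ remain open. It would also be interesting to know the ratio when the makespan is replaced by an $\ell_q$ norm of the loads.

\end{document}
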